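\documentclass[aps,pra,onecolumn,11pt]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\bk}{\bm{k}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bu}{\bm{u}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Two-dimensional Konno functions by rotations of the Bloch sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asahara, Funakawa, Seki, and Suzuki found the limiting probability density of a general two-state quantum walk on the square lattice. It is built from two functions, the 2D Konno functions, which live on the intersection of two ellipses. Their derivation inverts the group velocity map by algebraic elimination and a partition of the wave vector space into 64 regions.

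We give a short and self-contained proof for arbitrary initial states. The two components of the group velocity are the heights of an eigenvector on the Bloch sphere during the two shifts. Once the velocity is prescribed, the two coins decouple: each contributes one ellipse and one choice of sign. This yields every inverse branch at once, on the whole interior of the support, and the Konno functions come from one $2\times2$ determinant. We also correct two slips in the printed weight functions, and show that the same argument gives the limiting density in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A quantum walk (QW) typically spreads linearly in time, so its counterpart of the central limit theorem concerns $\bm X_t/t$, where $\bm X_t$ is the position after $t$ steps. Such a statement is called a \emph{weak limit theorem} (WLT). For homogeneous walks the limit exists for general reasons. The work lies in computing its probability density function (PDF).

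\subsection{Weak Limit Theorems}

Konno \cite{Konno2002,Konno2005} showed that in one dimension the PDF of a two-state QW is a state-dependent weight times
\begin{equation}\label{eq:Konno}
 f_{\mathrm K}(v;r)=\frac{\sqrt{1-r^2}}{\pi(1-v^2)\sqrt{r^2-v^2}}\,I_{(-r,r)}(v).
\end{equation}
Grimmett, Janson, and Scudo \cite{Grimmett} identified the limit in any dimension as the distribution of the group velocity; see also \cite{Gottlieb,Ahlbrecht}. To obtain a PDF from this description, one has to invert the many-to-one map from wave vectors to velocities.

In two dimensions this was done by Watabe et al.~\cite{Watabe} for generalized Grover walks, and by Di Franco et al.~\cite{DiFrancoPRA} for the alternate walk \cite{DiFrancoPRL} with two equal coins. Baryshnikov et al.~\cite{Baryshnikov} described limit shapes through a Gauss map, and Ahlbrecht et al.~\cite{Ahlbrecht} plotted the caustics of a two-state walk. Koll\'ar et al.~\cite{Kollar} found an intersection of two ellipses as the velocity range of certain four-state walks.

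Asahara, Funakawa, Seki, and Suzuki \cite[Theorem~4]{AFSS} then treated the alternate walk with two different coins and an arbitrary initial state. The \emph{2D Konno functions} $f_\pm$ below, and the description of their support and caustics, are their results.

\subsection{Finding a Short Derivation}

The only earlier derivation of $f_\pm$ that we know is the one in \cite{AFSS}. It works with the dispersion relation, in which the two coins are mixed. The two ellipses emerge when a discriminant turns out to factor, and the inverse map is assembled from 64 pieces. This leaves two questions:
\begin{enumerate}
\item \emph{Why does each coin have an ellipse of its own?}
\item \emph{Can the velocity map be inverted without first cutting up its domain?}
\end{enumerate}
We answer both by following the eigenvector, rather than the eigenvalue, through one step of the walk.
\begin{enumerate}
\item On the Bloch sphere, the first coin must carry the eigenvector from height $v_2$ to height $v_1$, and the second must carry it back. A coin can do its part exactly when $(v_1,v_2)$ lies in its ellipse, and in the interior it can do so in two ways (Lemma~\ref{lem:coin}).
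\item The shifts are rotations about the vertical axis that join these two moves. Their angles give the wave vector, so all inverse branches can be read off (Proposition~\ref{prop:inverse}).
\end{enumerate}
Two ingredients are well known. The group velocity is an expectation value in the eigenstate by the Hellmann--Feynman formula; for QWs see \cite[proof of Lemma~1]{Gottlieb}. The description of a two-state QW by spin rotations is also standard, and has been applied to 1D limit distributions \cite{Katori,Kitagawa}. Our contribution is to use these facts to invert the velocity map one coin at a time.

Sec.~\ref{sec:models} fixes the model, Sec.~\ref{sec:results} states the results, and Sec.~\ref{sec:discussion} compares them with earlier work. The entire proof of the main theorem is in Sec.~\ref{sec:proofs} and uses only textbook analysis. The appendices contain supplements on which that proof does not depend.

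\section{Models}\label{sec:models}

\subsection{Probability and Dynamics}

We keep the conventions of \cite{AFSS}. On $\mathcal H=\ell^2(\mathbb Z^2;\mathbb C^2)$ let $U=S_2C_2S_1C_1$, where
\[
 (S_j\Psi)^{(\pm)}(\bx)=\Psi^{(\pm)}(\bx\pm\bm e_j),\qquad
 C_j=\begin{pmatrix}a_j&b_j\\-b_j&a_j\end{pmatrix},\qquad a_j,b_j>0,\quad a_j^2+b_j^2=1 .
\]
For a unit vector $\Psi_0\in\mathcal H$, the position has the law $P(\bm X_t=\bx)=\|(U^t\Psi_0)(\bx)\|^2$. The Fourier transform $\hat\Psi(\bk)=\sum_{\bx}e^{-i\bk\cdot\bx}\Psi(\bx)$, $\bk\in\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, turns $U$ into multiplication by
\begin{equation}\label{eq:U}
 \hat U(\bk)=e^{ik_2\sigma_z}C_2\,e^{ik_1\sigma_z}C_1\in SU(2),\qquad \sigma_z=\operatorname{diag}(1,-1).
\end{equation}

As observed in \cite{AFSS}, nothing is lost by taking real coins. Unitary coins without zero entries have the form $e^{i\delta_j}e^{i\mu_j\sigma_z}C_je^{i\nu_j\sigma_z}$. Up to a scalar, they replace $\hat U(\bk)$ by $e^{-i\nu_1\sigma_z}\hat U(\bk+\bm\theta)e^{i\nu_1\sigma_z}$ with $\bm\theta=(\mu_1+\nu_2,\mu_2+\nu_1)$. The position then has the same law as for $U$ with the initial state $e^{i\bm\theta\cdot\bx}e^{i\nu_1\sigma_z}\Psi_0(\bx)$.

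\subsection{Parameters}

Put $a=a_1a_2$ and $b=b_1b_2$. By the Cauchy--Schwarz inequality, $a+b\le1$, with equality exactly when $C_1=C_2$. The regimes $a+b<1$ and $a+b=1$ are denoted by $\Delta_{(0,1)}$ and $\Delta_1$. We also use the double-angle parameters
\[
 p_j=a_j^2-b_j^2,\qquad q_j=2a_jb_j,\qquad\text{so that}\qquad p_j^2+q_j^2=1,\qquad q_1q_2=4ab .
\]
Thus $\Delta_{(0,1)}$ is the regime $p_1\ne p_2$. The index $j$ is read modulo $2$; in particular $v_0=v_2$. Signs $\pm$ are identified with $\pm1$.

\section{Results}\label{sec:results}

\subsection{Velocities and Ellipses}

The eigenvalues of $\hat U(\bk)$ are $e^{\pm i\omega(\bk)}$, where $\omega=\arccos\tau$ and
\[
 \tau(\bk)=\tfrac12\tr\hat U(\bk)=a\cos(k_1+k_2)-b\cos(k_2-k_1).
\]
Where $|\tau|<1$, let $\psi_\pm(\bk)$ be corresponding unit eigenvectors. We call the sign $\star=\pm$ the \emph{band}, and define
\begin{equation}\label{eq:vP}
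 \bv_\pm=\mp\nabla\omega=\pm\frac{\nabla\tau}{\sqrt{1-\tau^2}},\qquad
 J=\det\nabla\bv_+=\det\nabla\bv_-,\qquad
 P_\pm=|\psi_\pm^\dagger\hat\Psi_0|^2 .
\end{equation}
The polynomials introduced in \cite{AFSS} are
\begin{align*}
 F_j(\bv)&=1-\frac{(v_1+v_2)^2}{4a_j^2}-\frac{(v_1-v_2)^2}{4b_j^2}\qquad(j=1,2),\\
 F_0(\bv)&=\frac1{2ab}\left[a_1^2b_2^2+a_2^2b_1^2-(b_1^2+b_2^2)\frac{(v_1+v_2)^2}4-(a_1^2+a_2^2)\frac{(v_1-v_2)^2}4\right].
\end{align*}
(The subscript of $F_0$ is only a name and is not read modulo $2$.) Let $E_j=\{F_j\ge0\}$ for $j=1,2$. The interior of $E_1\cap E_2$ is the convex set $\Omega=\{F_1>0,\ F_2>0\}$. We abbreviate
\[
 A=(1-v_1^2)(1-v_2^2),\qquad r_j=p_j-v_1v_2 .
\]
Expanding gives $A-r_ir_j=1-p_ip_j-v_1^2-v_2^2+(p_i+p_j)v_1v_2$ and $1-p_ip_j=2(a_i^2b_j^2+a_j^2b_i^2)$. Hence the definitions above can be written as
\begin{equation}\label{eq:F}
 q_j^2F_j=A-r_j^2\quad(j=1,2),\qquad q_1q_2F_0=A-r_1r_2 .
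\end{equation}

The weights will be expressed by the following functions of $\bv\in\Omega$. For signs $\epsilon=(\epsilon_1,\epsilon_2)$ put
\begin{equation}\label{eq:z}
 s_j=\epsilon_jq_j\sqrt{F_j},\qquad
 z_j=\frac{p_jv_{j-1}-v_j+is_j}{q_j},\qquad
 z_j'=\frac{v_{j-1}-p_jv_j+is_j}{q_j}.
\end{equation}
For $n\in\{0,1\}^2$ define $\bk_{\epsilon,n}(\bv)=(k_1,k_2)\in\mathbb T^2$ and a matrix $\Pi_\epsilon(\bv)$ by
\begin{equation}\label{eq:branch}
 k_j=\tfrac12\bigl(\Arg z_{j+1}-\Arg z_j'\bigr)+\pi n_j,\qquad
 \Pi_\epsilon=\frac12\begin{pmatrix}1-v_2&z_1\\ \bar z_1&1+v_2\end{pmatrix}.
\end{equation}
The numbers $z_j,z_j'$ are never real on $\Omega$, so these functions are smooth. We call the sixteen pairs $(\bk_{\epsilon,n},\Pi_\epsilon)$ the \emph{branches}.

\subsection{\texorpdfstring{Regime of Konno Functions: $\Delta_{(0,1)}$}{Regime of Konno Functions}}

The following is the main theorem of \cite{AFSS}, with the weights corrected as explained in Sec.~\ref{subsec:weights}. Part (3) is a new form of these weights.

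\begin{thm}[2D Konno functions]\label{thm:main}
Let $(a,b)\in\Delta_{(0,1)}$, let $\Psi_0\in\mathcal H$ be any unit vector, and set
\begin{equation}\label{eq:f}
 f_\pm=\frac{F_0\pm\sqrt{F_1F_2}}{2\pi^2(1-v_1^2)(1-v_2^2)\sqrt{F_1F_2}}\,I_\Omega .
\end{equation}
\begin{enumerate}
\item[(1)] For $\bv\in\Omega$ the equation $\bv_+(\bk)=\bv$ has exactly eight solutions. Four of them, $\bk^+_1(\bv),\dots,\bk^+_4(\bv)$, have $1/J=-\pi^2f_+(\bv)<0$. The other four, $\bk^-_1(\bv),\dots,\bk^-_4(\bv)$, have $1/J=\pi^2f_-(\bv)>0$.
\item[(2)] As $t\to\infty$, $\bm X_t/t$ converges weakly to the distribution with PDF $w_+f_++w_-f_-$, where
\begin{equation}\label{eq:w}
 w_\bullet(\bv)=\frac14\sum_{m=1}^4\Bigl[P_+\bigl(\bk_m^\bullet(\bv)\bigr)+P_-\bigl(-\bk_m^\bullet(\bv)\bigr)\Bigr],\qquad\bullet=\pm .
\end{equation}
\item[(3)] In terms of the branches \eqref{eq:branch},
\begin{equation}\label{eq:wclosed}
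 w_\bullet=\frac14\sum_{\epsilon_1\epsilon_2=\bullet}\ \sum_{n\in\{0,1\}^2}
 \hat\Psi_0(\bk_{\epsilon,n})^\dagger\,\Pi_\epsilon\,\hat\Psi_0(\bk_{\epsilon,n}).
\end{equation}
\end{enumerate}
\end{thm}

The support and the caustics, determined in \cite[Theorems~15 and 18]{AFSS}, come out of the same proof.

\begin{cor}[Support and caustics]\label{cor:caustics}
Let $(a,b)\in\Delta_{(0,1)}$. The range of each $\bv_\star$ is $E_1\cap E_2$. Moreover, $J(\bk)=0$ if and only if $\bv_\star(\bk)\in\partial\Omega$, and $f_\pm$ tend to infinity as $\bv\in\Omega$ approaches $\partial\Omega$.
\end{cor}

\subsection{\texorpdfstring{Regime of Equal Coins: $\Delta_1$}{Regime of Equal Coins}}

If $C_1=C_2$, then $F_0=F_1=F_2$ by \eqref{eq:F}, so $f_+=I_\Omega/(\pi^2A)$ and $f_-=0$. The next statement is \cite[Theorem~9]{AFSS}, with the same correction of the weight.

\begin{thm}\label{thm:equal}
Let $(a,b)\in\Delta_1$ and let $\Psi_0\in\mathcal H$ be any unit vector. Then $\bm X_t/t$ converges weakly to the distribution with PDF $w_+f_+$, where $w_+$ is given by \eqref{eq:wclosed}.
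\end{thm}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the Original Derivation}

Both proofs end by changing variables in the formula of Grimmett et al. TABLE~\ref{tab:compare} shows how the steps before that differ. In \cite{AFSS}, the verification of the discriminant identity and the formal proof of the covering theorem are omitted. Neither statement is used here.

\begin{table}[ht]
\caption{The steps of the two derivations.}\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lll}
Step & Ref.~\cite{AFSS} & This paper\\ \hline
Support & Families of conics (Appendix D) & A line meets a sphere\\
Inverse maps & Elimination and a discriminant (Proposition 17) & Two rotation angles\\
Multiplicity & 64 regions and a covering theorem (Theorem 20) & Four binary choices\\
Jacobian & Found in $\bk$, then converted to $\bv$ (Sec.~V\,B) & Found directly in $\bv$
\end{tabular}
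\end{ruledtabular}
\end{table}

\subsection{The Weight Functions}\label{subsec:weights}

Formula \eqref{eq:wclosed} requires no eigenvectors and is easy to evaluate.

\begin{cor}\label{cor:origin}
In either regime, a walker starting at the origin in the state $(\alpha,\beta)^{\mathsf T}$ has the limiting PDF
\begin{equation}\label{eq:origin}
 \left[1-(|\alpha|^2-|\beta|^2)v_2+2\re(\bar\alpha\beta)\,\frac{p_1v_2-v_1}{q_1}\right]
 \frac{F_0}{\pi^2A\sqrt{F_1F_2}}\,I_\Omega .
\end{equation}
\end{cor}

\begin{proof}
Here $\hat\Psi_0$ is constant, and each term of \eqref{eq:wclosed} equals $\frac12[1-(|\alpha|^2-|\beta|^2)v_2+2\re(\bar\alpha\beta z_1)]$. The imaginary part of $z_1$ cancels in the sum over $\epsilon_1$. Thus $w_+$ and $w_-$ both equal the bracket in \eqref{eq:origin}, and the remaining factor is $f_++f_-$.
\end{proof}

For equal coins, \eqref{eq:origin} is the PDF of Di Franco et al.~\cite[Theorem~3]{DiFrancoPRA}.

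The weight printed in \cite[Sec.~V\,E]{AFSS} is, in our notation, $\sum_m[P_+(\bk_m^\bullet)+P_-(\bk_m^\bullet)]$. It differs from \eqref{eq:w} in two places. It lacks the factor $1/4$, which is present in the preceding equations of that paper. It also evaluates $P_-$ at $\bk_m^\bullet$, where the band $-$ has velocity $-\bv$ instead of $\bv$. Both changes are necessary. For a walker starting at the origin, $P_++P_-=1$, so the printed weight is the constant $4$, whereas the correct weight is the bracket in \eqref{eq:origin}. The functions $f_\pm$ are not affected.

\subsection{Generalization to Higher Dimensions}\label{subsec:higher}

The method of \cite{AFSS} relies on the independence of the two cosines in $\tau$, and its authors point out that this fails in three dimensions. Our argument treats the coins separately and does not need it.

Consider the alternate walk $U=S_dC_d\cdots S_1C_1$ on $\ell^2(\mathbb Z^d;\mathbb C^2)$ \cite{Roldan}, with all $a_j,b_j>0$. Read indices modulo $d$. Define $F_j$ and $r_j$ for $j=1,\dots,d$ with $(v_{j-1},v_j)$ in place of $(v_1,v_2)$, and let $\Omega\subset\mathbb R^d$ be the set where all $F_j$ are positive. Define the branches by \eqref{eq:z} and \eqref{eq:branch} for $\epsilon\in\{\pm\}^d$ and $n\in\{0,1\}^d$, with $v_d$ in place of $v_2$ in $\Pi_\epsilon$.

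\begin{thm}[Konno functions in any dimension]\label{thm:d}
For every $d\ge1$ and every unit vector $\Psi_0$, $\bm X_t/t$ converges weakly to the distribution with PDF $\sum_\epsilon w_\epsilon f_\epsilon$, where
\[
 w_\epsilon=\frac1{2^d}\sum_n\hat\Psi_0(\bk_{\epsilon,n})^\dagger\Pi_\epsilon\hat\Psi_0(\bk_{\epsilon,n}),\qquad
 f_\epsilon=\frac{2(1-\re\Lambda_\epsilon)}{(2\pi)^d\prod_jq_j\sqrt{F_j}}\,I_\Omega,\qquad
 \Lambda_\epsilon=\prod_{j=1}^d\frac{r_j-is_j}{1-v_j^2}.
\]
For a walker starting at the origin, this PDF is the bracket in \eqref{eq:origin}, with $v_d$ in place of $v_2$, times
\begin{equation}\label{eq:dorigin}
 \frac{1}{\pi^d\prod_jq_j\sqrt{F_j}}\left(1-\prod_{j=1}^d\frac{p_j-v_{j-1}v_j}{1-v_j^2}\right)I_\Omega .
\end{equation}
\end{thm}

For $d=1$, \eqref{eq:dorigin} is Konno's function $f_{\mathrm K}(v;a_1)$, and for $d=2$ it is $f_++f_-$. We are not aware of an earlier formula for $d\ge3$. The proof is in Appendix~\ref{app:d}.

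\section{Proofs}\label{sec:proofs}

We express the velocity on the Bloch sphere, invert it, differentiate the inverse, and change variables. The first three steps apply to both regimes.

\subsection{Velocity on the Bloch Sphere}

For a unit vector $\psi=(\alpha,\beta)^{\mathsf T}$, put $z=2\alpha\bar\beta$ and $h=h(\psi)=|\beta|^2-|\alpha|^2=-\psi^\dagger\sigma_z\psi$. We call $h$ the \emph{height}. Since
\begin{equation}\label{eq:proj}
 \psi\psi^\dagger=\frac12\begin{pmatrix}1-h&z\\ \bar z&1+h\end{pmatrix},
\end{equation}
unit vectors up to a phase correspond bijectively to points $(z,h)$ of the sphere $|z|^2+h^2=1$. Write $z=\xi+i\eta$. Substitution in the definitions shows that the factors of \eqref{eq:U} act on the sphere by the rotations
\begin{equation}\label{eq:rot}
 e^{ik\sigma_z}:\ (z,h)\mapsto(e^{2ik}z,\ h),\qquad
 C_j:\ (\xi+i\eta,\ h)\mapsto(p_j\xi+q_jh+i\eta,\ p_jh-q_j\xi).
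\end{equation}

\begin{lem}[Velocities are heights]\label{lem:height}
If $|\tau(\bk)|<1$ and $\psi=\psi_\star(\bk)$, then $\bv_\star(\bk)=\bigl(h(C_1\psi),h(\psi)\bigr)$.
\end{lem}

\begin{proof}
The eigenvalue $\lambda=e^{\star i\omega}$ is simple, so $\psi$ can be chosen smoothly near $\bk$, and $\bv_\star=i\nabla\lambda/\lambda$. Differentiating $\hat U\psi=\lambda\psi$ and using $\psi^\dagger\hat U=\lambda\psi^\dagger$ gives $\partial_j\lambda=\psi^\dagger(\partial_j\hat U)\psi$. Now insert $\partial_1\hat U=i\hat UC_1^\dagger\sigma_zC_1$ and $\partial_2\hat U=i\sigma_z\hat U$.
\end{proof}

A \emph{mode} is a pair $(\bk,\psi\psi^\dagger)$ in which $\psi$ is a unit eigenvector of $\hat U(\bk)$, that is, a fixed point of $\hat U(\bk)$ on the sphere. We define its \emph{velocity} as $(h(C_1\psi),h(\psi))$. By the lemma, this is the group velocity whenever $|\tau(\bk)|<1$.

\subsection{Inverse Velocity Maps}

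\begin{lem}[One coin]\label{lem:coin}
Let $\bv\in\mathbb R^2$. The coin $C_j$ moves some point of the sphere from height $v_{j-1}$ to height $v_j$ if and only if $F_j(\bv)\ge0$. In that case the moves that do so are exactly
\[
 (z_j,v_{j-1})\mapsto(z_j',v_j),\qquad\epsilon_j=\pm,
\]
with $z_j,z_j'$ as in \eqref{eq:z}.
\end{lem}

\begin{proof}
By \eqref{eq:rot}, the image of $(\xi+i\eta,v_{j-1})$ has height $v_j$ if and only if $q_j\xi=p_jv_{j-1}-v_j$. Such a point lies on the sphere if and only if
\[
 q_j^2\eta^2=q_j^2(1-v_{j-1}^2)-(p_jv_{j-1}-v_j)^2=q_j^2-v_{j-1}^2-v_j^2+2p_jv_{j-1}v_j=q_j^2F_j .
\]
This gives $\xi+i\eta=z_j$. The image has first coordinate $p_j\xi+q_jv_{j-1}+i\eta=z_j'$.
\end{proof}

In particular, for $\bv\in\Omega$ the points $(z_j',v_j)$ and $(z_{j+1},v_j)$ lie on the sphere and have nonreal first coordinates. Hence
\begin{equation}\label{eq:moduli}
 |z_j'|^2=|z_{j+1}|^2=1-v_j^2>0 .
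\end{equation}

\begin{prop}[All inverse branches]\label{prop:inverse}
Every mode has its velocity in $E_1\cap E_2$. For $\bv\in\Omega$, the modes of velocity $\bv$ are exactly the sixteen pairs $(\bk_{\epsilon,n}(\bv),\Pi_\epsilon(\bv))$, and these are distinct.
\end{prop}

\begin{proof}
Follow a mode of velocity $\bv$ through the four factors of $\hat U(\bk)$. It starts at height $v_2$, has height $v_1$ after $C_1$, and ends where it started. The shifts preserve heights, so $C_2$ takes it from height $v_1$ to height $v_2$. By Lemma~\ref{lem:coin}, $F_1(\bv)\ge0$ and $F_2(\bv)\ge0$, and for some $\epsilon$ the orbit is
\begin{equation}\label{eq:loop}
 (z_1,v_2)\xrightarrow{\ C_1\ }(z_1',v_1)\xrightarrow{\ e^{ik_1\sigma_z}\ }(z_2,v_1)
 \xrightarrow{\ C_2\ }(z_2',v_2)\xrightarrow{\ e^{ik_2\sigma_z}\ }(z_1,v_2).
\end{equation}

Now let $\bv\in\Omega$ and let $\epsilon$ be arbitrary. The two coin arrows in \eqref{eq:loop} hold by Lemma~\ref{lem:coin}. The two shift arrows hold if and only if $e^{2ik_j}z_j'=z_{j+1}$ for $j=1,2$. By \eqref{eq:moduli}, this means $\bk=\bk_{\epsilon,n}(\bv)$ for some $n$. By \eqref{eq:proj}, the starting point corresponds to $\Pi_\epsilon(\bv)$. Finally, a mode determines its orbit, hence the signs $\epsilon_j$ of the imaginary parts of $z_j$, and then $\bk$ determines $n$.
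\end{proof}

\subsection{Jacobians of the Inverse Maps}

\begin{prop}\label{prop:jacobian}
On $\Omega$, with $\bullet=\epsilon_1\epsilon_2$,
\[
 \det\frac{\partial\bk_{\epsilon,n}}{\partial\bv}=-\epsilon_1\epsilon_2\,\pi^2f_\bullet .
\]
Moreover, $f_+>0$ on $\Omega$ in both regimes, and $f_->0$ on $\Omega$ in the regime $\Delta_{(0,1)}$.
\end{prop}

\begin{proof}
On the sphere, differentiating $\xi=\sqrt{1-h^2}\cos\Arg z$ gives
\[
 -\eta\,d\Arg z=d\xi+\frac{\xi h}{1-h^2}\,dh .
\]
Apply this to $(z_j,v_{j-1})$ and to $(z_j',v_j)$, and multiply by $q_j$:
\[
 s_j\,d\Arg z_j=dv_j-\frac{r_j\,dv_{j-1}}{1-v_{j-1}^2},\qquad
 -s_j\,d\Arg z_j'=dv_{j-1}-\frac{r_j\,dv_j}{1-v_j^2}.
\]
By \eqref{eq:branch},
\begin{equation}\label{eq:dk}
 2\,dk_j=\frac{dv_{j-1}}{s_j}+\frac{dv_{j+1}}{s_{j+1}}-\left(\frac{r_j}{s_j}+\frac{r_{j+1}}{s_{j+1}}\right)\frac{dv_j}{1-v_j^2}.
\end{equation}
Here $v_{j-1}=v_{j+1}$, and $r_j^2+s_j^2=A$ by \eqref{eq:F}. Therefore
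\[
 4A\det\frac{\partial\bk_{\epsilon,n}}{\partial\bv}
 =\left(\frac{r_1}{s_1}+\frac{r_2}{s_2}\right)^2-A\left(\frac1{s_1}+\frac1{s_2}\right)^2
 =-2-2\,\frac{A-r_1r_2}{s_1s_2}
 =-2-\frac{2\epsilon_1\epsilon_2F_0}{\sqrt{F_1F_2}},
\]
which is the stated formula. The positivity follows from
\begin{equation}\label{eq:positive}
 2q_1q_2\bigl(F_0+\epsilon_1\epsilon_2\sqrt{F_1F_2}\bigr)=2(A-r_1r_2+s_1s_2)=(p_1-p_2)^2+(s_1+s_2)^2,
\end{equation}
where we used $2A=r_1^2+s_1^2+r_2^2+s_2^2$ and $r_1-r_2=p_1-p_2$.
\end{proof}

\subsection{Derivation of the Limiting PDF}

We need the general WLT \cite{Grimmett,Gottlieb}. For completeness we include its standard proof by characteristic functions (compare \cite{Ahlbrecht}).

\begin{lem}\label{lem:WLT}
For every unit vector $\Psi_0\in\mathcal H$ and every bounded continuous function $g$,
\begin{equation}\label{eq:WLT}
 \lim_{t\to\infty}\mathbb E\,g(\bm X_t/t)=\sum_{\star=\pm}\int_{\mathbb T^2}g\bigl(\bv_\star(\bk)\bigr)P_\star(\bk)\,\frac{d\bk}{(2\pi)^2}.
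\end{equation}
\end{lem}

\begin{proof}
By L\'evy's continuity theorem it suffices to take $g(\bv)=e^{i\bu\cdot\bv}$. Parseval's identity gives
\[
 \mathbb E\,e^{i\bu\cdot\bm X_t/t}=\int_{\mathbb T^2}\hat\Psi_0(\bk)^\dagger\Bigl[\hat U(\bk)^{-t}\hat U(\bk-\bu/t)^t\Bigr]\hat\Psi_0(\bk-\bu/t)\,\frac{d\bk}{(2\pi)^2}.
\]
The bracket is unitary and translations are continuous in $L^2$, so we may replace $\hat\Psi_0(\bk-\bu/t)$ by $\hat\Psi_0(\bk)$ in the limit. Off the null set $\{|\tau|=1\}$, the function $\omega$ and the eigenprojections are smooth. There the spectral decomposition shows that the bracket tends to $\sum_\star e^{i\bu\cdot\bv_\star}\psi_\star\psi_\star^\dagger$. Dominated convergence completes the proof.
\end{proof}

Only velocities in $\Omega$ contribute to \eqref{eq:WLT}. Indeed, $F_j$ is $1$ minus a quadratic form, so by \eqref{eq:vP} the function $(1-\tau^2)F_j(\bv_\star)$ is a trigonometric polynomial in $\bk$. Its value at $\bk=\bm0$ is $1-(a-b)^2>0$, so its zero set is null. Since $F_j(\bv_\star)\ge0$ by Proposition~\ref{prop:inverse},
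\begin{equation}\label{eq:ae}
 \bv_\star(\bk)\in\Omega\quad\text{for almost every }\bk .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Along a branch, the eigenvalue $\tr[\hat U(\bk_{\epsilon,n})\Pi_\epsilon]$ is continuous on the connected set $\Omega$. It is never real, because $|\tau|\le a+b<1$. So the branch stays in one band $\star$, and $\bv_\star(\bk_{\epsilon,n}(\bv))=\bv$ by Lemma~\ref{lem:height}. Thus $\bk_{\epsilon,n}$ is a diffeomorphism of $\Omega$ onto an open subset of $\mathbb T^2$.

By Proposition~\ref{prop:inverse}, the images of the branches in band $\star$ are disjoint and their union is $\bv_\star^{-1}(\Omega)$. This set has full measure by \eqref{eq:ae}. Changing variables on each image with Proposition~\ref{prop:jacobian}, we find that the right-hand side of \eqref{eq:WLT} equals
\[
 \sum_{\epsilon,n}\int_\Omega g(\bv)\;\hat\Psi_0(\bk_{\epsilon,n})^\dagger\,\Pi_\epsilon\,\hat\Psi_0(\bk_{\epsilon,n})\;\frac{\pi^2f_{\epsilon_1\epsilon_2}(\bv)}{(2\pi)^2}\,d\bv .
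\]
Hence the limiting PDF is $w_+f_++w_-f_-$ with the weights \eqref{eq:wclosed}.

It remains to sort the branches by band. Adding $\pi$ to one $k_j$ changes the sign of $\hat U$, hence of the eigenvalue, and so switches the band. For each $\epsilon$, therefore, two values of $n$ belong to each band. With Proposition~\ref{prop:jacobian} this proves (1). Since $\omega$ is even, $\bv_-(-\bk)=\bv_+(\bk)$ and $J(-\bk)=J(\bk)$. So the eight branches with $\epsilon_1\epsilon_2=\bullet$ pass through the points $\bk_m^\bullet$ in band $+$ and the points $-\bk_m^\bullet$ in band $-$. Thus \eqref{eq:wclosed} equals \eqref{eq:w}, which proves (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:caustics}]
The range of $\bv_\star$ is compact, contains $\Omega$, and lies in $E_1\cap E_2=\overline\Omega$, so it equals $E_1\cap E_2$. We have shown that $J\ne0$ on $\bv_\star^{-1}(\Omega)$. Conversely, if $J(\bk)\ne0$, the inverse function theorem places $\bv_\star(\bk)$ in the interior $\Omega$ of the range. Finally, \eqref{eq:positive} and $0<A\le1$ give $f_\pm\ge(p_1-p_2)^2/(16\pi^2ab\sqrt{F_1F_2})$ on $\Omega$.
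\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
For $a+b=1$, the equation $|\tau|=1$ holds exactly at the four points where $e^{2ik_1}=e^{2ik_2}=-1$. Since $C_1=C_2$, \eqref{eq:z} shows that $z_{j+1}=-z_j'$ if and only if $\epsilon_1=-\epsilon_2$. So the branches with $\epsilon_1\epsilon_2=-1$ stay at these four points, which do not contribute to \eqref{eq:WLT}, and the other eight branches avoid them. The change of variables in the proof of Theorem~\ref{thm:main}, applied to those eight branches, gives the PDF $w_+f_+$.
\end{proof}

\section{Conclusion}

The 2D Konno functions are determined by the closed orbit \eqref{eq:loop} on the Bloch sphere. Each coin supplies an ellipse and a sign, the product of the signs distinguishes $f_+$ from $f_-$, and the two remaining rotations give the wave vector. Additional coins and lattice directions only lengthen the orbit, so the same proof works in every dimension. The argument does rely on the coin having two states, since then two heights fix a state up to a reflection.

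\appendix

\section{Eigenvalues Along the Branches}\label{app:eigen}

We show that the branches also reproduce the radicals in which the inverse maps are written in \cite[Sec.~V\,D]{AFSS}. Fix $\bv\in\Omega$ and follow the product $\alpha\beta$ of the two components of the eigenvector around \eqref{eq:loop}. A shift leaves it unchanged. At the point $(z,h)=(z_j,v_{j-1})$, the coin $C_j$ multiplies it by
\[
 p_j+\frac{q_j}2\left(\frac\beta\alpha-\frac\alpha\beta\right)
 =p_j+\frac{q_j}2\left(\frac{\bar z}{1-h}-\frac z{1+h}\right)
 =p_j+\frac{q_j(\xi h-i\eta)}{1-h^2}
 =\frac{r_j-is_j}{1-v_{j-1}^2}.
\]
A full step multiplies it by the square of the eigenvalue $\lambda$. Hence
\begin{equation}\label{eq:lambda}
 \lambda^2=\prod_j\frac{r_j-is_j}{1-v_j^2}.
\end{equation}
By \eqref{eq:positive}, this gives $1-\tau^2=(1-\re\lambda^2)/2=2ab\,(F_0+\epsilon_1\epsilon_2\sqrt{F_1F_2})/A$. Substituting into \eqref{eq:vP} yields the expressions of \cite{AFSS}:
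\begin{align*}
 \cos^2(k_1+k_2)&=1-\frac{b(v_1+v_2)^2\bigl(F_0+\epsilon_1\epsilon_2\sqrt{F_1F_2}\bigr)}{2aA},\\
 \cos^2(k_2-k_1)&=1-\frac{a(v_1-v_2)^2\bigl(F_0+\epsilon_1\epsilon_2\sqrt{F_1F_2}\bigr)}{2bA}.
\end{align*}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:d}}{Proof in Any Dimension}}\label{app:d}

\emph{Branches.} Put $\tau=\frac12\tr\hat U$ and $W_j=C_je^{ik_{j-1}\sigma_z}C_{j-1}\cdots e^{ik_1\sigma_z}C_1$. Then $\partial_j\hat U=i\hat UW_j^\dagger\sigma_zW_j$. As in Lemma~\ref{lem:height}, the $j$th component of the velocity is $h(W_j\psi)$, the height during the $j$th shift. So $C_j$ takes height $v_{j-1}$ to height $v_j$, and the proof of Proposition~\ref{prop:inverse} applies to an orbit with $2d$ arrows. Every mode has all $F_j\ge0$, and the modes of velocity $\bv\in\Omega$ are exactly the $4^d$ distinct values of the branches. The derivations of \eqref{eq:dk} and \eqref{eq:lambda} are unchanged. In particular $\lambda^2=\Lambda_\epsilon$, and so $|\Lambda_\epsilon|=1$.

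\emph{Jacobians.} Since $r_j^2+s_j^2=(1-v_{j-1}^2)(1-v_j^2)$, Eq.~\eqref{eq:dk} factors as
\[
 2\,dk_j=\chi_{j+1}-\frac{r_j-is_j}{1-v_j^2}\,\chi_j,\qquad\text{where}\qquad
 s_j\chi_j=dv_j-\frac{r_j+is_j}{1-v_{j-1}^2}\,dv_{j-1}.
\]
A cyclic linear map $(y_j)\mapsto(y_j-c_jy_{j-1})$ has determinant $1-\prod_jc_j$. Hence
\[
 \left|\det\frac{\partial\bk_{\epsilon,n}}{\partial\bv}\right|=\frac{|1-\Lambda_\epsilon|^2}{2^d\prod_j|s_j|}=\pi^df_\epsilon .
\]

\emph{Null sets.} At $\bv=\bm0$, the average of $\Lambda_\epsilon$ over $\epsilon$ is $\prod_jp_j\ne1$. So some mode of velocity $\bm0$ has $\lambda^2\ne1$. At its wave vector, the trigonometric polynomials $1-\tau^2$ and $(1-\tau^2)F_j(\bv_\star)$ are all nonzero, so their zero sets are null. Thus Lemma~\ref{lem:WLT} and \eqref{eq:ae} hold in dimension $d$, with the same proofs.

\emph{Change of variables.} A branch meets $\{|\tau|=1\}$ exactly where $\Lambda_\epsilon=1$, that is, where $f_\epsilon=0$. On each connected component of the open set $\{f_\epsilon>0\}$, it therefore stays in one band $\star$ and is a diffeomorphism with inverse $\bv_\star$. The images that belong to band $\star$ partition $\{\bk:|\tau(\bk)|<1,\ \bv_\star(\bk)\in\Omega\}$. Changing variables on each of them gives the PDF $\sum_\epsilon w_\epsilon f_\epsilon$.

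For a walker starting at the origin, $2w_\epsilon$ is the bracket in \eqref{eq:origin}, with $v_d$ in place of $v_2$, plus a term odd in $\epsilon_1$. That term cancels in the sum because $f_{-\epsilon}=f_\epsilon$. Finally, $\sum_\epsilon\Lambda_\epsilon=2^d\prod_j[r_j/(1-v_j^2)]$, so $\frac12\sum_\epsilon f_\epsilon$ is \eqref{eq:dorigin}. \qed

\end{document}
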